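\documentclass[twocolumn,floatfix,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks

\begin{document}

\title{Lattice-based equation of state with a 3D Ising critical point from averaged constant entropy contours}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The expansion along contours of constant entropy density turns lattice QCD results at $\mu_B=0$ into an equation of state with a critical point, but this critical point has mean-field exponents. From the same input, we construct an equation of state with the exponents of the three-dimensional Ising model. It is given by one integral, in which the Maxwell-constructed contours are averaged over a distribution of $\mu_B^2$ with a fixed mean. We prove that the result is thermodynamically stable, reproduces the lattice entropy density and baryon susceptibility exactly, and coincides with the original expansion outside a bounded critical region. It has a single first-order line, at whose endpoint the speed of sound vanishes. The extent and profile of the critical region are the only free inputs. For every admissible choice, the critical chemical potential increases by a factor of at most $\sqrt{\gamma}=1.112$, so that the published estimate $(T,\mu_B)\approx(114,602)$~MeV moves at most to about $(108,670)$~MeV. For narrow critical regions, the construction extends to any order of the expansion and to several conserved charges.
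\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whether the phase diagram of QCD contains a critical point (CP) is still unknown. Lattice simulations find a crossover at zero baryon chemical potential~\cite{Aoki}, and the sign problem prevents them from following it directly to large $\mu_B$. Functional and holographic calculations place a CP near $\mu_B\approx600$~MeV~\cite{Fu,Hippert}. Recent lattice studies at low temperature report hints of one in a finite volume~\cite{WBhints}, or find no unambiguous signal~\cite{Clarke}.

Heavy-ion experiments search for the CP through fluctuations of conserved charges~\cite{Bzdak}. The predicted signals rely on the CP belonging to the three-dimensional (3D) Ising universality class~\cite{SRS}. Simulations of these collisions therefore need an equation of state (EoS) that has Ising scaling, agrees with lattice QCD, and is thermodynamically stable.

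One route is to map the Ising EoS onto the $(T,\mu_B)$ plane and combine it with a smooth background~\cite{Nonaka,Parotto,Kapusta,Kahangirwe}. This has recently been done with several chemical potentials as well~\cite{Surfaces}. The position of the CP and the parameters of the map are then external inputs. In the lattice-matched constructions of Refs.~\cite{Parotto,Kahangirwe}, stability has to be tested for each parameter set.

A second route was opened by Shah \emph{et al.}~\cite{Shah1}, who extrapolated contours of constant entropy density from $\mu_B=0$. At order $\mu_B^2$ the contours first cross at $(T,\mu_B)=(114\pm7,602\pm62)$~MeV. Reference~\cite{Shah2} built the corresponding EoS and tested the method in models, where it can also produce spurious crossings~\cite{Marczenko}. The method has since been used to exclude a CP below $\mu_B=450$~MeV~\cite{WBbound}, extended to three chemical potentials~\cite{Shah3,Gyure}, and carried to order $\mu_B^8$ on a finite lattice~\cite{WBorders}. Here the lattice input locates the CP. However, truncated contours are analytic, so the critical behavior is of mean-field type. In particular, the speed of sound does not vanish at the CP~\cite{Shah2}. The resulting systematic error was pointed out in Ref.~\cite{Shah1} but not quantified.

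In this work, we give the contour EoS Ising critical behavior while keeping its lattice input, and we prove that it remains stable. We also obtain the displacement of the CP in closed form, with a sharp bound valid for the whole family that we construct.

Converting a classical EoS into one with Ising exponents is an old idea in the theory of fluids. It is usually done by rescaling the variables of a Landau expansion~\cite{Fox,Chen,Kiselev}, by a parametric crossover model~\cite{Agayan}, or by integrating a renormalization-group flow~\cite{Parola}. The scaling form that we arrive at is the restricted linear model of Schofield, Litster and Ho~\cite{Schofield}. The new element, to our knowledge, is to represent the EoS as a positive average of Maxwell-constructed mean-field ones. This makes the matching exact and allows stability to be proved.

Section~\ref{sec:method} derives the properties of the truncated expansion that we need. Section~\ref{sec:ising} defines the new EoS and proves its properties. Section~\ref{sec:lattice} applies it to lattice QCD and extends it to higher orders and several charges. We conclude in Section~\ref{sec:conclusions}.

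\section{Contours of constant entropy density method}\label{sec:method}

\subsection{Thermodynamic potential}

The input consists of the pressure $p_0(T)$, the entropy density $s_0=p_0'$, and the susceptibility $\chi_2^B(T)$ at $\mu_B=0$. We take them to be real analytic, with $s_0'>0$ and $\chi_2^B>0$. At leading order, the contour that leaves the temperature axis at $T_0$ is~\cite{Shah1}
\begin{equation}\label{eq:Ts}
T_s=T_0+\alpha_2(T_0)\,z,\qquad
\alpha_2=-\frac{(T_0^2\chi_2^B)'}{s_0'},
\end{equation}
where $z\equiv\mu_B^2/2$.

We label the contours by $s=s_0(T_0)$. Let $\epsilon_0(s)$ be the energy density at $\mu_B=0$, and let $X(s)=T_0^2\chi_2^B(T_0)$. A prime always denotes the derivative with respect to the function's own argument, so $\epsilon_0'=T_0$ and $X'=-\alpha_2$. Hence $T_s=\partial_sH_0$, with
\begin{equation}\label{eq:H0}
H_0(s,z)=\epsilon_0(s)-zX(s).
\end{equation}
This is the truncation of the potential $H=\epsilon-\mu_Bn_B$, which obeys $dH=T\,ds-n_B\,d\mu_B$ and gives the pressure as
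\begin{equation}\label{eq:P}
P(T,\mu_B)=\max_s\,[\,Ts-H\,].
\end{equation}
The EoS is stable if $H$ is convex in $s$ and concave in $\mu_B$.

On each branch, Eq.~\eqref{eq:H0} gives
\begin{equation}\label{eq:P0}
P_0(s,z)=p_0(T_0)+z\,[\,s\,\alpha_2+T_0^2\chi_2^B\,].
\end{equation}
This is the pressure of Ref.~\cite{Shah2} up to an additive function $f(\mu_B)$, which is fixed there by a hadronic model. We set $f=0$ and restore it in Subsec.~\ref{sec:eos}.

We mark quantities at the mean-field CP by an asterisk. We assume that the truncated expansion has a single, generic CP up to some $z_{\max}>z_*$:
\begin{itemize}
\item[(A1)] $\alpha_2'$ has a unique global minimum $-1/z_*<0$ at $T_{0*}$, with $\alpha_2'''(T_{0*})>0$.
\item[(A2)] For $z_*<z\le z_{\max}$, the spinodal set $1+z\alpha_2'\le0$ is a compact interval, on which $\alpha_2''$ vanishes only at $T_{0*}$.
\item[(A3)] For $0\le z\le z_{\max}$, $T_s$ is positive, tends to $0$ as $T_0\to0$, and tends to $\infty$ as $T_0\to\infty$.
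\end{itemize}

\subsection{Mean-field coexistence region}\label{sec:dome}

For $z_*<z\le z_{\max}$, the function $T_s(s)$ rises, falls to a positive minimum, and rises again. The equal-area rule therefore selects a unique common tangent to $H_0$,
\begin{equation}
\ell(s,z)=s\,T_x(z)-P_x(z),
\end{equation}
where $T_x$ and $P_x$ are the coexistence temperature and pressure. It touches $H_0$ at two points $s_-<s_*<s_+$ outside the spinodal interval. We define the gap
\begin{equation}
D(s,z)=H_0(s,z)-\ell(s,z),
\end{equation}
and write partial derivatives as subscripts. At $s_\pm$ one has $D=D_s=0$ and $D_{ss}>0$.

\textbf{Growth of the coexistence region:} Differentiating $D(s_\pm(z),z)=0$ gives $D_z=0$ at both ends. Subtracting these two equations gives $T_x'=-\langle X'\rangle$, where the brackets denote the mean over $[s_-,s_+]$. The equal-area rule reads
\begin{equation}
T_x=\langle T_0\rangle-z\langle X'\rangle=T_0(s_\pm)-zX'(s_\pm).
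\end{equation}
Differentiating $D_s(s_\pm(z),z)=0$ then yields
\begin{equation}\label{eq:nested}
D_{ss}\,s_\pm'=-D_{sz}=\frac{T_0(s_\pm)-\langle T_0\rangle}{z}.
\end{equation}
Since $T_0$ increases with $s$, we find $s_+'>0>s_-'$. Each contour thus enters the coexistence region once, at a value that we call $z=\zeta(s)$. We set $\zeta=\infty$ for contours that have not entered by $z_{\max}$.

Differentiating $D_z(s_\pm(z),z)=0$ gives $D_{zz}=D_{ss}(s_\pm')^2>0$ at both ends. But $D_{zz}=-\ell_{zz}$ is affine in $s$, so it is also positive in between. Therefore
\begin{equation}\label{eq:Dsigns}
D_{zz}>0,\qquad D_z>0\qquad\text{for }z>\zeta(s),
\end{equation}
while $D$, $D_s$ and $D_z$ vanish at $z=\zeta(s)$.

\textbf{Behavior at the endpoint:} Write $s_\pm=\bar s\pm d$. The coexistence conditions are
\begin{align}
\frac{T_s(s_+)-T_s(s_-)}{2d}&=0,\nonumber\\
\frac{T_s(s_+)+T_s(s_-)-2\langle T_s\rangle}{2d^2}&=0.
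\end{align}
Both left-hand sides are analytic in $(\bar s,d^2,z)$. They equal $\partial_sT_s+\tfrac16d^2\partial_s^3T_s+O(d^4)$ and $\tfrac13\partial_s^2T_s+O(d^2)$, evaluated at $\bar s$. Their Jacobian with respect to $(\bar s,d^2)$ is nonzero at the CP, because $\partial_s^3T_s=z_*\alpha_2'''/s_0'^3>0$ there.

It follows that $\bar s$, $d^2$, $T_x$ and $P_x$ are analytic in $z$ at $z_*$, and that $\zeta$ is analytic at $s_*$. With $m=s-s_*$,
\begin{equation}\label{eq:zeta}
\zeta(s)=z_*+c\,m^2+O(m^3).
\end{equation}
The constant $c=\partial_s^3T_s/(6X_*'')$ and the curvature $X_*''$ are fixed by the input at $T_{0*}$:
\begin{equation}\label{eq:c}
c=\frac{z_*^2\,\alpha_2'''}{6\,s_0'^2},\qquad X_*''=\frac1{z_*s_0'}.
\end{equation}
The limit of $D_{ss}(s_\pm')^2$ gives $D_{zz}=X_*''/(2c)$ at the CP. Also $T_x'(z_*)=\alpha_2(T_{0*})$.

\textbf{Maxwell-constructed potential:} We define
\begin{equation}\label{eq:HM}
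H_M(s,z)=\begin{cases}H_0(s,z),&z\le\zeta(s),\\ \ell(s,z),&z>\zeta(s).\end{cases}
\end{equation}
The first line applies to negative $z$ as well. This function is continuously differentiable. By Eq.~\eqref{eq:Dsigns}, $\partial_zH_M$ is nonincreasing in $z$ and never exceeds $-X$.

\section{Averaged contours}\label{sec:ising}

\subsection{Construction}

We use the 3D Ising exponents $\beta=0.326419$ and $\gamma=1.237075$~\cite{Kos}, so that $\alpha=2-2\beta-\gamma=0.110087$. We abbreviate
\begin{equation}
\sigma=1-2\beta,\qquad a=\gamma-2\beta,\qquad b^2=\frac{a}{\gamma\sigma}.
\end{equation}
The proofs use the inequalities $\gamma>1$, $0<\sigma<1$, $0<a<1$ and $0<\alpha<\beta$.

The construction has two free inputs. The first is a number $0<G\le1$, which sets the extent of the critical region and plays the role of a Ginzburg number. The second is a profile $w(r)$, which is smooth and nonincreasing on $[0,1]$, positive for $r<1$, and zero for $r>1$. We normalize it so that
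\begin{equation}
\rho(r)=w(r)\,r^{a-1}
\end{equation}
is a probability density. We define
\begin{gather}
\Pi(R)=\int_0^R\!\rho\,dr,\qquad M_+=\int_0^1\!\rho\,r^{2\beta}dr,\nonumber\\
M_-=\int_0^1\!\rho\,r^{-\sigma}dr .
\end{gather}
The last integral converges because $a-\sigma=\gamma-1>0$. We then set
\begin{gather}
A=\frac{G\,z_*}{M_--M_+},\qquad z_c=z_*+AM_+,\nonumber\\
\tau=\frac{z_c-z}{AM_-}.\label{eq:tau}
\end{gather}

To each $r$ we assign a shifted value of $\mu_B^2/2$,
\begin{equation}\label{eq:zr}
z_r=z_*+A\,(r-\tau)\,r^{-\sigma}.
\end{equation}
By Eq.~\eqref{eq:tau}, its mean is $\int\rho\,z_r\,dr=z$. The derivative $j(r)\equiv\partial z_r/\partial z=r^{-\sigma}/M_-$ is positive and has unit mean.

For $\tau\ge0$, $z_r$ increases with $r$. For $\tau<0$ it does not, and we flatten it at small $r$ without changing its mean:
\begin{equation}\label{eq:zhat}
\hat z_r=z_{\max(r,r_0)},\qquad\int_0^1\!\rho\,\hat z_r\,dr=z .
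\end{equation}
Here $r_0>0$ is fixed by the second equation, and $r_0=0$ for $\tau\ge0$. This step is the ``ironing'' procedure of Ref.~\cite{Myerson}.

The new EoS is defined by Eq.~\eqref{eq:P} with
\begin{equation}\label{eq:main}
\boxed{\;H(s,z)=\int_0^1\!\rho(r)\,H_M(s,\hat z_r)\,dr\;}
\end{equation}
Because $H_0$ is linear in $z$, the average has no effect unless the $\hat z_r$ straddle the mean-field phase boundary.

Two values of $z$ delimit the effect:
\begin{equation}\label{eq:LU}
z_L=(1-G)\,z_*,\qquad z_U=\Big(1+\frac{G}{M_--1}\Big)z_* .
\end{equation}
The first corresponds to $\tau=1$, and the second to $r_0=1$. For $z\ge z_U$, Eq.~\eqref{eq:zhat} gives $\hat z_r=z$.

Suppose that (A1)--(A3) hold and $z_U<z_{\max}$. In the rest of this section we prove the following for $0\le z\le z_{\max}$.
\begin{itemize}
\item[(R1)] $H=H_M$ outside the bounded region
\[
\mathcal C=\{z_L<z<z_U,\ \zeta(s)<z_*+A(1-\tau)\}.
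\]
The input $p_0(T)$ and $\chi_2^B(T)$ is reproduced exactly at all temperatures.
\item[(R2)] $P$ is convex in $(T,\mu_B)$. In every one-phase state, $H_{ss}>0$ and $-H_{\mu\mu}\ge X>0$.
\item[(R3)] There is exactly one first-order line. It occupies $z>z_c$ and ends at a CP with $s=s_*$. Away from this line and its endpoint, $P$ has $n+2$ continuous derivatives if $w$ vanishes like $(1-r)^n$, with $n\ge0$.
\item[(R4)] Near the CP, the EoS takes the Ising scaling form of Eq.~\eqref{eq:scaling}.
\item[(R5)] The critical chemical potential satisfies
\[
1<\frac{\mu_{B,c}}{\mu_{B*}}\le\sqrt{1+(\gamma-1)G}\le\sqrt\gamma .
\]
\end{itemize}

\subsection{Shifted chemical potentials}\label{sec:shift}

Let $\bar z(R)=\Pi(R)^{-1}\int_0^R\rho\,z_r\,dr$ be the partial mean, and define
\begin{equation}\label{eq:E}
E(R)=\int_0^R\!\rho\,(z_R-z_r)\,dr=\Pi(R)\,[z_R-\bar z(R)].
\end{equation}
Then $E(0^+)=0$, and
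\begin{equation}\label{eq:dE}
\partial_RE=\Pi\,\partial_Rz_R,\qquad
\partial_rz_r=A\,\frac{2\beta r+\sigma\tau}{r^{1+\sigma}} .
\end{equation}
For $\tau\ge0$, $E$ is therefore positive. For $\tau<0$, it first decreases and then increases without bound, so it has exactly one positive root. The condition on the mean in Eq.~\eqref{eq:zhat} is $E(r_0)=0$, and $r_0$ is this root. In both cases,
\begin{equation}\label{eq:mono}
\partial_Rz_R>0,\qquad\bar z(R)<z_R\qquad\text{for }R>r_0 .
\end{equation}

Since $\partial_\tau E=A\int_0^R\rho\,(r^{-\sigma}-R^{-\sigma})\,dr>0$, the root $r_0$ increases with $z$. Setting $r_0=1$, that is $z_*+A(1-\tau)=z$, gives $z_U$ in Eq.~\eqref{eq:LU}. Let $z_b\equiv z_{r_0}$. Differentiating $E(r_0)=0$ gives
\begin{equation}\label{eq:zb}
\Pi(r_0)\,\frac{dz_b}{dz}=\int_0^{r_0}\!\rho\,j\,dr>0 .
\end{equation}
Thus $\hat z_r$ is nondecreasing in $r$ and increasing in $z$. For $z\le z_U$ it never exceeds $z_U$, so Eq.~\eqref{eq:main} is well defined.

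We also need the lower bound
\begin{equation}\label{eq:lower}
\bar z(R)\ge z_L\ge0\qquad\text{for }\max(\tau,r_0)\le R\le1 .
\end{equation}
For $\tau\le0$ it follows from $z_r>z_*$. For $\tau>0$, $\bar z$ increases with $R$, so
\begin{gather}
\bar z(R)\ge\bar z(\tau)=z_*-A\,\frac{N(\tau)}{\Pi(\tau)},\nonumber\\
N(\tau)=\int_0^\tau\!\rho\,(\tau-r)\,r^{-\sigma}dr .\label{eq:N}
\end{gather}
The function $N$ is convex, $\Pi$ is concave because $\rho$ decreases, and both vanish at zero. Hence $N/\Pi$ increases with $\tau$ and is at most $N(1)=M_--M_+$. This proves Eq.~\eqref{eq:lower}.

\subsection{Stability and phase structure}\label{sec:stab}

For $z\le z_L$, all $z_r$ are at most $z_*$, and linearity gives $H=H_0$. For $z\ge z_U$, we have $H=H_M$ by construction. For $z_L<z<z_U$ there are three kinds of states, apart from the point $(s_*,z_c)$.

\textbf{Outside the critical region:} If $\zeta(s)\ge z_*+A(1-\tau)$, every $\hat z_r$ is at most $\zeta(s)$, and again $H=H_0$. Equation~\eqref{eq:mono} at $R=1$ gives $z<\zeta(s)$. These are therefore stable one-phase states of the mean-field EoS, and $H=H_M$.

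\textbf{Mixed phase:} If $z>z_c$ and $\zeta(s)\le z_b$, every $\hat z_r$ is at least $\zeta(s)$. Then $H=\int\rho\,\ell(s,\hat z_r)\,dr$ is affine in $s$. The temperature is constant on the interval $[s_-(z_b),s_+(z_b)]$, where it equals
\begin{equation}\label{eq:Tco}
T_{\rm co}(z)=\int_0^1\!\rho\,T_x(\hat z_r)\,dr .
\end{equation}
This interval shrinks to $s_*$ as $z\to z_c$. At $z_U$ it joins the mean-field coexistence region.

\textbf{One-phase states in $\mathcal C$:} In all remaining states, the equation
\begin{equation}\label{eq:R}
z_R=\zeta(s)
\end{equation}
has a unique solution with $r_0<R<1$. It satisfies $R\ge\tau$, and by Eq.~\eqref{eq:mono} it depends smoothly on $(s,z)$. The values $r<R$ contribute $H_0$ to Eq.~\eqref{eq:main}, and the others contribute $\ell$. Using linearity in $z$, we obtain two equivalent forms:
\begin{align}
H&=\Pi(R)\,H_0(s,\bar z)+\int_R^1\!\rho\,\ell(s,z_r)\,dr\label{eq:Ha}\\
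&=H_0(s,z)-\int_R^1\!\rho\,D(s,z_r)\,dr .\label{eq:Hb}
\end{align}
Here and below, $\bar z=\bar z(R)$.

The gap $D$ and its first derivatives vanish at $r=R$. Equation~\eqref{eq:Hb} can therefore be differentiated twice without boundary terms. Since $D_{ss}=\epsilon_0''-zX''$ is linear in $z$, we find
\begin{align}
H_{ss}&=\Pi(R)\,[\epsilon_0''(s)-\bar z\,X''(s)],\label{eq:Hss}\\
H_z&=-X-\int_R^1\!\rho\,j\,D_z(s,z_r)\,dr,\label{eq:Hz}\\
H_{zz}&=-\int_R^1\!\rho\,j^2D_{zz}(s,z_r)\,dr .\label{eq:Hzz}
\end{align}
The bracket in Eq.~\eqref{eq:Hss} is affine in $\bar z$. It is positive at $\bar z=0$ and nonnegative at $\bar z=\zeta(s)$. Equations~\eqref{eq:mono} and \eqref{eq:lower} give $0\le\bar z<\zeta(s)$, so $H_{ss}>0$. Equation~\eqref{eq:Dsigns} gives
\begin{equation}\label{eq:Hmm}
-H_{\mu\mu}=-H_z-\mu_B^2H_{zz}\ge X .
\end{equation}

\textbf{Global statements:} The integrand of Eq.~\eqref{eq:main} and its $s$ derivative are bounded by a constant times $\rho\,r^{-\sigma}$. Hence $T=H_s$ is continuous in $s$. It is strictly increasing except for the one plateau at $z>z_c$. This gives the phase structure in (R3).

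Equation~\eqref{eq:zb} shows that, in all states,
\begin{equation}
H_z=\int_0^1\!\rho\,j\,(\partial_zH_M)(s,\hat z_r)\,dr .
\end{equation}
The right-hand side is nonincreasing in $z$ and at most $-X$. So $n_B=-\mu_BH_z$ increases with $\mu_B$, and $H$ is concave in $\mu_B$. Equation~\eqref{eq:P} then expresses $P$ as a maximum of convex functions of $(T,\mu_B)$. This completes (R2).

At the boundary $R=1$, the integral in Eq.~\eqref{eq:Hb} is $(1-R)^{n+3}$ times a smooth function, because $D$ has a double zero at $r=R$. Thus $H$ has $n+2$ continuous derivatives there. So does its Legendre transform, since $H_{ss}>0$. This completes (R3). Finally, $H=\epsilon_0$ and $H_z=-X$ at $z=0$, even for $G=1$, which completes (R1).

\subsection{Critical behavior}\label{sec:crit}

We define $\theta$, with the sign of $m=s-s_*$, through $\tau=R(1-b^2\theta^2)$. Equation~\eqref{eq:R} becomes
\begin{equation}\label{eq:theta}
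\zeta(s)-z_*=A\,b^2\theta^2R^{2\beta},
\end{equation}
so that $m=O(R^\beta)$. Inserting $w(r)=w(0)+O(r)$ in Eq.~\eqref{eq:E} gives
\begin{align}
E&=Aw(0)R^\gamma\Big[\frac{b^2\theta^2}{a}-\frac1\gamma+\frac{1-b^2\theta^2}{\gamma-1}+O(R)\Big]\nonumber\\
&=\frac{Aw(0)}{\gamma(\gamma-1)}\,R^\gamma\,[1-\theta^2+O(R)] .\label{eq:Easym}
\end{align}
The phase boundary $E=0$ therefore lies at $\theta^2=1+O(R)$.

To find the temperature, let
\begin{equation}
\varphi(u)=T_x(z_*+u)-T_s(s_*,z_*+u),
\end{equation}
which is $O(u^2)$ by Subsec.~\ref{sec:dome}. The $s$ derivative of Eq.~\eqref{eq:Ha} can be written as
\begin{align}
T={}&T_s(s_*,z)+\Pi(R)\,[T_s(s,\bar z)-T_s(s_*,\bar z)]\nonumber\\
&+\int_R^1\!\rho\,\varphi(z_r-z_*)\,dr .\label{eq:Tsplit}
\end{align}
Since $\bar z-z_*=O(R^{2\beta})$, the bracket equals
\begin{multline}
X_*''\,m\,[cm^2-(\bar z-z_*)]+O(R^{4\beta})\\
=X_*''\,m\,(z_R-\bar z)+O(R^{4\beta}).
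\end{multline}
Using $a+4\beta=2-\alpha$, the second term of Eq.~\eqref{eq:Tsplit} is $X_*''mE+O(R^{2-\alpha})$.

In the last term, we expand $\varphi(Ar^{2\beta}-A\tau r^{-\sigma})$ to first order in $\tau$. The remainder is bounded by a constant times $\tau^2\int_R^1r^{-1-\alpha}dr=O(R^{2-\alpha})$. Extending the two retained integrals down to $r=0$ also costs $O(R^{2-\alpha})$. The retained terms combine with $T_s(s_*,z)$ into $T_c+T_c'(z-z_c)$, where
\begin{align}
T_c&=\int_0^1\!\rho\,T_x(z_*+Ar^{2\beta})\,dr,\label{eq:Tc}\\
T_c'&=\int_0^1\!\rho\,j\,T_x'(z_*+Ar^{2\beta})\,dr .
\end{align}
With $h\equiv T-T_c-T_c'(z-z_c)$, we arrive at
\begin{subequations}\label{eq:scaling}
\begin{align}
\tau&=R\,(1-b^2\theta^2),\\
s-s_*&=m_0R^{\beta}\,[\theta+O(R^\beta)],\\
h&=h_0R^{\beta+\gamma}\,[\theta(1-\theta^2)+O(R^\beta)],
\end{align}
\end{subequations}
where
\begin{equation}\label{eq:amp}
m_0=b\sqrt{\frac Ac},\qquad h_0=\frac{w(0)\,A\,X_*''\,m_0}{\gamma(\gamma-1)} .
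\end{equation}

This is the restricted linear model~\cite{Schofield}, which agrees with the Ising EoS through second order in the $\varepsilon$ expansion~\cite{Brezin}. It proves (R4). The entropy jump closes as $(z-z_c)^\beta$. At $z=z_c$ one has $|T-T_c|\propto|s-s_*|^\delta$, with $\delta=1+\gamma/\beta=4.79$. The scaling axes and both amplitudes are determined by the lattice input once $G$ and $w$ are chosen.

\textbf{Response functions:} The bracket in Eq.~\eqref{eq:Hss} is $X_*''(3cm^2-\bar z+z_*)+O(R^{3\beta})$. In Eq.~\eqref{eq:Hzz}, $D_{zz}=X_*''/(2c)+O(|m|+r^{2\beta})$. Therefore
\begin{align}
H_{ss}&=\frac{h_0}{m_0}R^\gamma\Big[1-\theta^2+\frac{2(\gamma-1)}{\sigma}\theta^2+O(R^\beta)\Big],\label{eq:Hssasym}\\
-H_{zz}&=\frac{w(0)\,X_*''}{2c\,\alpha M_-^2}\,R^{-\alpha}+O(1).\label{eq:Hzzasym}
\end{align}
The weak singularity depends on $R$ alone. This known property of the restricted model is what suggested the integral representation~\eqref{eq:main}.

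Comparing $\theta=0$ with $\theta=1$ at equal $|\tau|$ gives the ratio of susceptibility amplitudes,
\begin{equation}
\frac{\Gamma^+}{\Gamma^-}=\frac{2(\gamma-1)}{\sigma}\,(b^2-1)^{-\gamma}=4.83 .
\end{equation}
In the mixed phase, $R$ is replaced by $r_0$ in Eq.~\eqref{eq:Hzz}. By Eq.~\eqref{eq:zb}, $-H_{zz}$ also acquires the term $D_{zz}(\int_0^{r_0}\rho j\,dr)^2/\Pi(r_0)$. The ratio of specific-heat amplitudes is then
\begin{equation}
\frac{A^+}{A^-}=\frac{(b^2-1)^{-\alpha}}{1+\alpha a/(\gamma-1)^2}=0.522 .
\end{equation}
Both ratios are within $3\%$ of the 3D Ising values $4.713(7)$ and $0.536(2)$~\cite{Hasenbusch}. The mean-field value of the first is $2$.

\subsection{Location of the critical point}

Equation~\eqref{eq:tau} gives
\begin{equation}\label{eq:muc}
\mu_{B,c}=\mu_{B*}\sqrt{1+\kappa G},\qquad\kappa=\frac{M_+}{M_--M_+}>0 .
\end{equation}
The ratios $M_+/M_-$ and $1/M_-$ are the means of $r$ and $r^\sigma$ with weight $w(r)r^{\gamma-2}$. Since $w$ is nonincreasing, Chebyshev's integral inequality bounds them by their values for constant $w$, which are $(\gamma-1)/\gamma$ and $(\gamma-1)/a$. Therefore
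\begin{equation}\label{eq:bounds}
\kappa\le\gamma-1,\qquad\frac{z_U}{z_*}\le1+\frac{\gamma-1}{\sigma}\,G\le1.683 .
\end{equation}
This proves (R5). The bound on $\kappa$ is attained by constant $w$. For $w\propto(1-r)^n$ one finds $\kappa=(\gamma-1)/(n+1)$.

The critical temperature follows from Eq.~\eqref{eq:Tc}:
\begin{equation}\label{eq:Tcshift}
T_c=T_*-\kappa G\,(T_{0*}-T_*)+\int_0^1\!\rho\,\varphi(Ar^{2\beta})\,dr .
\end{equation}
The last term is $O(G^2)$. It comes only from the curvature of the mean-field coexistence line in the $(T,\mu_B^2)$ plane.

The free inputs have a direct meaning on the critical contour $s=s_*$. For $z_L\le z<z_c$, Eq.~\eqref{eq:Hss} gives
\begin{equation}\label{eq:k}
\Big(\frac{\partial T}{\partial T_0}\Big)_{\mu_B}=\frac{A}{z_*}\,N(\tau),
\end{equation}
with $N''(\tau)=w(\tau)\tau^{\gamma-2}$. Thus $z_L$ is the point where the spacing between contours stops falling linearly in $\mu_B^2$, and $w$ describes how it bends. For constant $w$ the right-hand side is $G\tau^\gamma$. If also $G=1$, the mean-field law $1-z/z_*$ becomes $(1-z/z_c)^\gamma$. The two have the same slope at $z=0$, which explains the extreme value $z_c=\gamma z_*$.

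\section{Thermodynamics from lattice QCD and applications}\label{sec:lattice}

\subsection{Critical point from lattice QCD}

Reference~\cite{Shah2} parametrizes the Wuppertal--Budapest data for $s_0$ and $\chi_2^B$ in closed form. Its central values are $T_{0*}=140.94$~MeV, $T_*=114.29$~MeV and $\mu_{B*}=602.06$~MeV.

By Eq.~\eqref{eq:bounds}, all values $G\le1$ are covered if (A1)--(A3) hold up to $z_{\max}=1.69\,z_*$. In terms of $g(T_0)=-z_*\alpha_2(T_0)$, the main requirement is that $g'$ exceed $0.59$ only in one interval around its maximum $g'(T_{0*})=1$.

Table~\ref{tab:g} lists values of $g$ obtained by hand from that parametrization. The difference quotients show one peak above the threshold, near $141$~MeV, and a lower one of height $0.4$ near $90$~MeV. Also $g<T_0/4$, so $T_s$ is positive. This is a pointwise check of the assumptions for the central parameters, not a proof for all temperatures.

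\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$T_0$ & 70 & 80 & 90 & 100 & 110 & 120 & 130\\
$g$ & 1.5 & 4.3 & 8.3 & 12.2 & 14.8 & 16.2 & 18.4\\
\hline
$T_0$ & 135 & 140 & 145 & 150 & 155 & 160 & 200\\
$g$ & 21.3 & 25.7 & 30.5 & 32.9 & 31.7 & 28.2 & 16.0
\end{tabular}
\end{ruledtabular}
\caption{The function $g=-z_*\alpha_2$ for the mean parametrization of Ref.~\cite{Shah2}. All entries are in MeV, and $g$ is accurate to about $0.1$~MeV.}
\label{tab:g}
\end{table}

Table~\ref{tab:cp} gives the CP for several choices of $G$ and $w$. For the central input, the whole family obeys
\begin{equation}
602~\text{MeV}<\mu_{B,c}\le670~\text{MeV}.
\end{equation}
The displacement is always toward larger $\mu_B$. Its maximum, $68$~MeV, is comparable to the $62$~MeV uncertainty from the lattice data. The profile $(1-r)^2$ keeps the susceptibilities through fourth order continuous at the edge of the critical region. It limits the displacement to $23$~MeV.

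\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Profile & $G$ & $T_c$ & $\mu_{B,c}$ & Range of $\mathcal C$ in $\mu_B$\\
\hline
Mean field~\cite{Shah2} & -- & 114.3 & 602 & --\\
Constant & 0.1 & 113.7 & 609 & 571--622\\
Constant & 0.5 & 111.1 & 637 & 426--697\\
Constant & 1 & 108.0 & 670 & 0--781\\
$(1-r)^2$ & 1 & 112.2 & 625 & 0--707
\end{tabular}
\end{ruledtabular}
\caption{Critical point and extent of the critical region, in MeV, from Eqs.~\eqref{eq:LU}, \eqref{eq:muc} and \eqref{eq:Tcshift}. The curvature term in Eq.~\eqref{eq:Tcshift} is omitted.}
\label{tab:cp}
\end{table}

\subsection{Equation of State}\label{sec:eos}

Given $(s,\mu_B)$ in the one-phase part of $\mathcal C$, one first solves Eq.~\eqref{eq:R} for $R$. Equations~\eqref{eq:Ha} and \eqref{eq:Hz} then give
\begin{align}
T&=\Pi(R)\,T_s(s,\bar z)+\int_R^1\!\rho\,T_x(z_r)\,dr,\\
P&=\Pi(R)\,P_0(s,\bar z)+\int_R^1\!\rho\,P_x(z_r)\,dr,\\
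n_B&=\mu_B\Big[X(s)+\int_R^1\!\rho\,j\,D_z(s,z_r)\,dr\Big].
\end{align}
Only the mean-field EoS and its coexistence line are needed.

The baryon susceptibility follows by imposing $dT=0$, and the speed of sound by imposing $ds/s=dn_B/n_B$:
\begin{align}
T^2\chi_2^B&=|H_{\mu\mu}|+\frac{H_{s\mu}^2}{H_{ss}},\\
c_s^2&=\frac1{\epsilon+P}\Big[s^2H_{ss}+\frac{(n_B+sH_{s\mu})^2}{|H_{\mu\mu}|}\Big].\label{eq:cs}
\end{align}
The mixed derivative is
\begin{equation}
H_{sz}=-X'(s)\int_0^R\!\rho\,j\,dr+\int_R^1\!\rho\,j\,T_x'(z_r)\,dr,
\end{equation}
which stays bounded and tends to $T_c'$ at the CP. Equations~\eqref{eq:Hssasym} and \eqref{eq:Hzzasym} therefore give
\begin{equation}
\chi_2^B\propto R^{-\gamma},\qquad c_s^2=O(R^{\alpha}),
\end{equation}
where the first relation assumes a nonzero slope $T_c'$. In the truncated expansion, $|H_{\mu\mu}|=X$ is finite, which is why $c_s^2$ does not vanish there.

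The hadronic integration constant of Ref.~\cite{Shah2} is restored by $P\to P+f(\mu_B)$. This leaves $s(T,\mu_B)$, the phase boundary and the scaling form unchanged. Equation~\eqref{eq:Hmm} becomes $-H_{\mu\mu}\ge X+f''$, and $X+f''>0$ is the stability condition of the mean-field EoS itself. The averaging therefore introduces no instability for any choice of $f$.

\subsection{Higher orders and several conserved charges}

Let $\bm\mu=(\mu_B,\mu_Q,\mu_S)$. Integrating the contour coefficients over $s$ brings the expansion at any order~\cite{WBorders,Gyure} to the form
\begin{equation}
T_s=\partial_s\,[\epsilon_0(s)-Y(s,\bm\mu)],
\end{equation}
where $Y$ is a polynomial in $\bm\mu$ plus the integration constant. At leading order the polynomial is $\tfrac12T_0^2\sum_{ij}\chi_{ij}\mu_i\mu_j$.

We recover linearity by introducing an auxiliary parameter $y$ and considering $\epsilon_0-yY$. At fixed $\bm\mu$ this has the form of Eq.~\eqref{eq:H0}, with $(z,X)$ replaced by $(y,Y)$. Its CP lies at some $y_*(\bm\mu)$, and the mean-field critical surface is $y_*(\bm\mu)=1$. We define $H(s,\bm\mu)$ by applying Eq.~\eqref{eq:main} in the variable $y$ and then setting $y=1$. For one charge at leading order, this is the previous construction.

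Consider a compact piece of the critical surface. We assume that (A1)--(A3) hold in its neighborhood with a common $y_{\max}>1$, and that the matrix $\nabla_{\bm\mu}^2Y$ is positive definite on it. The matching, the convexity in $s$, the phase structure and the scaling form were all derived by working along the linear variable, without using the sign of $X$. They therefore carry over at each $\bm\mu$. The new critical surface is
\begin{equation}
y_*(\bm\mu)=\frac1{1+\kappa G}.
\end{equation}
At leading order, $y_*$ is homogeneous of degree $-2$. The surface of Ref.~\cite{Shah3} is then dilated in $\bm\mu$ by the factor $\sqrt{1+\kappa G}$.

It remains to prove concavity in $\bm\mu$, which we do for small $G$. Below, $C$ denotes constants independent of $G$ and $r$. The critical region shrinks to the critical surface as $G\to0$, so $\nabla_{\bm\mu}^2Y\ge\lambda>0$ on it for small $G$.

From Eqs.~\eqref{eq:tau} and \eqref{eq:zr},
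\begin{equation}
y_r=j+y_*(\bm\mu)\Big[1+\frac{G\,r^{2\beta}}{M_--M_+}-(1+\kappa G)\,j\Big].
\end{equation}
The first two $\bm\mu$ derivatives of $y_r$ are therefore bounded by $Cr^{-\sigma}$. The gap $D$ has a double zero at $y=\zeta$, with $D_{yy}>0$ up to and including the CP. Hence $D=Q^2$, where $Q$ is $y-\zeta$ times a smooth positive function of $(s,y,\bm\mu)$.

Let $Q_r$ denote $Q$ at $y=y_r(\bm\mu)$. In a one-phase state, Eq.~\eqref{eq:Hb} gives
\begin{multline}
-\nabla_{\bm\mu}^2H=\nabla_{\bm\mu}^2Y\\
+2\int_R^1\!\rho\,\big[\nabla_{\bm\mu}Q_r\otimes\nabla_{\bm\mu}Q_r+Q_r\nabla_{\bm\mu}^2Q_r\big]dr .
\end{multline}
The first term in the bracket is positive semidefinite. In the second, $\|\nabla_{\bm\mu}^2Q_r\|\le Cr^{-2\sigma}$. For $r\ge R$, Eqs.~\eqref{eq:dE} and \eqref{eq:mono} give $r-\tau\le r/\sigma$, so that
\begin{equation}
0\le Q_r\le C(y_r-y_*)\le CG\,r^{2\beta}.
\end{equation}
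Using $a-2\sigma=-\alpha$, we conclude that
\begin{equation}
-\nabla_{\bm\mu}^2H\ge\lambda-CG\int_0^1r^{2\beta-\alpha-1}dr .
\end{equation}
The integral converges because $2\beta>\alpha$. For sufficiently small $G$, every one-phase state in the critical region is thus stable, arbitrarily close to the critical surface.

\section{Conclusions}\label{sec:conclusions}

We have constructed a lattice-based EoS whose CP is located by constant entropy contours and has 3D Ising exponents. It is an average of the Maxwell-constructed mean-field EoS over shifted values of $\mu_B^2$. The linearity of the contours in $\mu_B^2$ preserves the lattice input exactly, and the positivity of the weight leads to a proof of stability. Compared with Refs.~\cite{Shah2,Gyure}, the susceptibility now diverges with the Ising exponent and the speed of sound vanishes at the CP. The critical chemical potential rises by at most $11.2\%$.

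The scope of these results is limited in four ways:
\begin{itemize}
\item They do not establish that QCD has a CP. The construction inherits the truncation error of the expansion, and it would treat the spurious crossings of hadronic models~\cite{Marczenko,Shah2} like any other.
\item The averaging is a construction and is not derived from the QCD path integral. Data at order $\mu_B^2$ do not fix $G$ or $w$, and the bound on the displacement is a statement about this family.
\item The scaling function is that of the linear model. The corrections to scaling are not tuned to their Ising form, and the edge of the critical region can be made arbitrarily smooth but not analytic.
\item We have proved thermodynamic stability, but not the causality bound $c_s^2\le1$. At higher orders and with several charges, stability is proved only for small $G$.
\end{itemize}

Equation~\eqref{eq:k} relates $G$ and $w$ to the spacing of the contours, so functional calculations that resolve the critical region could be used to constrain them. Until then, varying $G$ provides a way to study how the size of the critical region affects hydrodynamic simulations, with the lattice input held fixed.

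\end{document}
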